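\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\hh}{{\mathfrak h}}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title{Cobham's theorem for real bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cobham's theorem is known for sets of real vectors written in two integer bases, but only special cases were available for non-integer bases. We prove it for all Parry numbers and in every dimension.

Let $\alpha$ and $\beta$ be multiplicatively independent Parry numbers, not both integers. A subset of $\RR^d$ that is weakly recognizable in both bases is a finite Boolean combination of half-spaces defined over $\QQ(\alpha)\cap\QQ(\beta)$. For Pisot numbers the converse holds, and we determine exactly the pairs of bases for which the word ``weakly'' can be omitted.
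\end{abstract}

\maketitle

\section{Introduction}

Whether a finite automaton can recognize a set of numbers depends on the base in which they are written. Call $\alpha,\beta>1$ {\em multiplicatively independent} if $\alpha^k\neq\beta^l$ for all integers $k,l\geq1$. In 1969, A.~Cobham proved that a set of natural numbers recognizable in two multiplicatively independent integer bases is ultimately periodic \cite{Cob69}. Later work has changed either the numeration system or the kind of numbers. Here we change both, and consider real vectors written in non-integer bases.

For sets of integers the picture is well developed. A.~L.~Semenov treated subsets of $\mathbb N^d$ \cite{Sem77}, and A.~B\`es extended his result to Pisot numeration systems \cite{Bes00}. In dimension one, F.~Durand proved a general theorem for substitutive sequences with multiplicatively independent Perron eigenvalues \cite{Dur11}.

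A real number has an infinite expansion, so sets of real vectors are read by B\"uchi automata. In an integer base, the sets accepted by {\em weak} deterministic automata are the recognizable sets that are both $F_\sigma$ and $G_\delta$ \cite{BJW05,BBB10}. They include all closed recognizable sets. The following result is due to B.~Boigelot, J.~Brusten, V.~Bruy\`ere and J.~Leroux.

\medskip

{\bf Cobham's theorem for real vectors.} \cite{BB09,BBB10,BBL09}
{\it Let $p,q\geq2$ be multiplicatively independent integers. A subset of $\RR^d$ is weakly recognizable in bases $p$ and $q$ if and only if it is first-order definable in $\langle\RR,\ZZ,+,<\rangle$. The word ``weakly'' can be omitted if and only if $p$ and $q$ do not have the same prime factors.}

\medskip

Related statements arose in fractal geometry. D.-J.~Feng and Y.~Wang \cite{FW09}, and M.~Elekes, T.~Keleti and A.~M\'ath\'e \cite{EKM10}, showed under separation conditions that a Cantor set cannot be self-similar at two incommensurable ratios. B.~Adamczewski and J.~Bell proved a Cobham theorem for compact subsets of the line and conjectured it in all dimensions \cite{AB11}. The conjecture was proved in \cite{CH14} and \cite{CLR15}.

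In the last of these papers, \'E.~Charlier, J.~Leroy and M.~Rigo developed the theory of recognizable sets in a real base $\beta$. Its natural setting is that of Parry numbers, for which the set of all expansions is $\omega$-regular. For Pisot numbers they characterized recognizable sets by first-order logic and linked them with graph directed iterated function systems. Their Cobham theorem is restricted to integer bases, and the non-integer case was left open (see also the survey \cite{Cha18}). The closest result since then is due to P.~Hieronymi, S.~Manthe and C.~Schulz \cite{HMS24}. They obtain Cobham theorems for irrational Pisot bases, notably quadratic ones, under hypotheses that separate the fields $\QQ(\alpha)$ and $\QQ(\beta)$.

Two difficulties arise in general. Outside the Pisot case addition need not be recognizable, so the logical methods are unavailable. Moreover the expected statement has to change: the line $y=\sqrt2\,x$ is recognizable in the independent bases $1+\sqrt2$ and $2+\sqrt2$. Say that a set is {\em $K$-semilinear} if it is a finite Boolean combination of half-spaces with coefficients in the field $K$. Our main result is the following.

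\begin{theo}
\label{theo:main}
Let $\alpha$ and $\beta$ be multiplicatively independent Parry numbers, not both integers, and let $K=\QQ(\alpha)\cap\QQ(\beta)$. Every subset of $\RR^d$ that is weakly recognizable in bases $\alpha$ and $\beta$ is $K$-semilinear. If $\alpha$ and $\beta$ are Pisot numbers, then conversely every $K$-semilinear set is weakly recognizable in both bases.
\end{theo}

The set need not be bounded, and nothing is assumed about the two fields. Together with the theorem quoted above, this covers every independent pair of Parry numbers. For Pisot numbers we also find the exact counterpart of the condition on prime factors.

\begin{theo}
\label{theo:buchi}
Let $\alpha$ and $\beta$ be multiplicatively independent Pisot numbers, not both integers, and let $K=\QQ(\alpha)\cap\QQ(\beta)$. The following are equivalent.
\begin{enumerate}
\item For every $d$, every subset of $\RR^d$ recognizable in bases $\alpha$ and $\beta$ is $K$-semilinear.
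\item Either $\QQ(\alpha)\neq\QQ(\beta)$, or these fields coincide and some prime ideal of their ring of integers divides exactly one of $\alpha$ and $\beta$.
\end{enumerate}
\end{theo}

We do not settle the case of sets that are not weakly recognizable when one base is not a Pisot number.

The proof starts from a count that resembles one in \cite{Dur11}. There, a linearly recurrent sequence has boundedly many concatenations of return words at each scale, while the substitution produces arbitrarily many distinct ones unless the sequence is periodic. We run our count at scales tending to zero. Patches of tiles are analogous to concatenations of return words, and the unbounded supply comes from the ratios $\alpha^n/\beta^m$. The outcome is a local symmetry instead of a period. It makes the set locally polyhedral, for arbitrary real $\alpha$ and $\beta$ (Theorem~\ref{theo:local}). The theorem of \cite{Dur11} then shows that the set has finitely many vertices.

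Several other ideas are borrowed. Invariance under a dense set of scalings is exploited in \cite{BB09,BBB10,FW09,EKM10}, and local cones in \cite{BBL09,BC21}. The passage from small symmetries to flows is the usual proof of Cartan's closed subgroup theorem.

Cobham's theorem continues to be extended in other directions. The recent papers \cite{Bur26,CS26} replace the base by an endomorphism of a lattice or by an element of an order in a number field. They concern discrete sets and do not overlap with our results.

\section{Expansions, semilinear sets and tiles}

We write $\RR_+=[0,+\infty)$. The space $\RR^d$ carries the maximum norm, and $B(x,r)$ is the open ball. A {\em homothety} is a map $z\mapsto\lambda z+b$ with {\em ratio} $\lambda>0$. Translations are included.

\subsection{Expansions and recognizable sets}

Let $\beta>1$. Up to leading zeros, each $x\in\RR_+$ can be written in a unique way as $\sum_{i<k}x_i\beta^i$ with digits $x_i\in\{0,\dots,\lceil\beta\rceil-1\}$ such that $\sum_{i<j}x_i\beta^i<\beta^j$ for all $j$. The word $x_{k-1}\cdots x_0\star x_{-1}x_{-2}\cdots$ is an {\em expansion} of $x$. Expansions aligned at $\star$ are ordered lexicographically as the numbers they represent. An expansion of a vector is obtained by aligning those of its coordinates. For $X\subset\RR_+^d$, let $L_\beta(X)$ be the set of all expansions of elements of $X$.

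A language of infinite words is {\em $\omega$-regular} if it is accepted by a B\"uchi automaton. Such a language $L$ has finitely many {\em residuals} $\{w: uw\in L\}$. It is also a finite union of sets $UV^\omega$, where $U$ and $V$ are sets of finite words \cite{PP04}.

The number $\beta$ is a {\em Parry number} if the orbit of $1$ under $T_\beta(x)=\beta x-\lfloor\beta x\rfloor$ is finite. In that case $L_\beta(\RR_+^d)$ is $\omega$-regular. An algebraic integer $\beta>1$ is a {\em Pisot number} if its other conjugates have modulus less than $1$, and a {\em Perron number} if they have modulus less than $\beta$. Pisot numbers are Parry numbers, and Parry numbers are Perron numbers. For these facts see \cite[Chapter 7]{Lot02}. If $\beta$ is a Perron number, then
\begin{equation}
\label{eq:field}
\QQ(\beta^k)=\QQ(\beta)\qquad\hbox{for all } k\geq1,
\end{equation}
because an embedding that fixes $\beta^k$ sends $\beta$ to a conjugate of the same modulus.

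\begin{defi}
Let $\beta$ be a Parry number. A set $X\subset\RR_+^d$ is {\em $\beta$-recognizable} if $L_\beta(X)$ is $\omega$-regular. A subset of $\RR^d$ is $\beta$-recognizable if its trace on each closed orthant, reflected into $\RR_+^d$, is. It is {\em weakly $\beta$-recognizable} if in addition it is both an $F_\sigma$ and a $G_\delta$ subset of $\RR^d$.
\end{defi}

Let $\ZZ_\beta\subset\RR_+$ be the set of numbers with no non-zero digit after $\star$. A subset of $\ZZ_\beta^d$ is {\em regular} if the words that precede $\star$ in the expansions of its elements form a regular language. The order on $\ZZ_\beta$ is regular. Regular sets are closed under Boolean operations and projections, hence under first-order definitions.

\subsection{Semilinear sets and flats}

We write {\em semilinear} for $\RR$-semilinear. A finite family of hyperplanes partitions $\RR^d$ into convex {\em cells}, obtained by prescribing the sign of each defining affine form. The semilinear sets are the unions of cells of such families.

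A set is {\em locally semilinear} if it coincides with a semilinear set near each point. By compactness, its intersection with any bounded box is then semilinear. Its dimension is the largest dimension of a cell that it contains.

A set $X$ is {\em conical at $x$} if, for some $r>0$, every open ray issuing from $x$ meets $B(x,r)$ in a segment that is contained in $X$ or disjoint from $X$. The next lemma is classical in piecewise linear topology \cite{RS72}.

\begin{lemma}
\label{lemma:cone}
A subset of $\RR^d$ that is conical at every point is locally semilinear.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $C$ be a small closed cube centred at $x$. The trace of $X$ on the hyperplane spanned by a face of $C$ is conical at every point of that hyperplane. So $X\cap\partial C$ is semilinear. The set $X\cap(C\setminus\{x\})$ is the union of the segments $(x,y]$ with $y\in X\cap\partial C$. It is semilinear, as one sees by homogenizing the inequalities on each face.
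\end{proof}

Let $X$ be locally semilinear. Denote by $V(x)$ the vector space of those $v$ such that, in some neighbourhood of $x$, membership in $X$ is constant on segments parallel to $v$. The affine space $E(x)=x+V(x)$ is a {\em flat} of $X$, and $x$ is a {\em vertex} if $V(x)=\{0\}$. We shall use three properties.
\begin{enumerate}
\item[(F1)] If $y$ is close to $x$, then $V(x)\subset V(y)$.
\item[(F2)] If $y\in E(x)$ is close to $x$, then $E(y)=E(x)$, and $y\in X$ if and only if $x\in X$.
\item[(F3)] A semilinear set has finitely many flats.
\end{enumerate}
The first two hold because, near $x$, the set $X$ is invariant under small translations in $V(x)$. For the third, write $X$ as a union of cells. The space $V(x)$ contains the direction of the cell of $x$, so by (F2) the flat $E(x)$ is constant on each cell.

\subsection{Tiles and finite type}

Let $\beta$ be a Parry number and $\Lambda=\ZZ_\beta\cup\{-1,-2,\dots\}$. For $z\in\Lambda$, let $z^+$ be the next element of $\Lambda$. If $z\in\ZZ_\beta$, then $[z,z^+)$ is the set of numbers having the same digits as $z$ before $\star$. In particular $z^+-z\leq1$. The {\em tile} of $z\in\Lambda^d$ is $Q_z=\prod_i[z_i,z_i^+)$.

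\begin{lemma}
\label{lemma:patch}
Let $X\subset\RR_+^d$ be $\beta$-recognizable.
\begin{enumerate}
\item The {\em decorated tile} $\big(Q_z-z,\ (\beta^nX\cap Q_z)-z\big)$ takes finitely many values as $n\geq0$ and $z\in\Lambda^d$ vary.
\item There are sets $P_{n,z}$, called {\em patches}, which take finitely many values, such that $\beta^nX-z$ and $P_{n,z}$ coincide on $(Q_z-z)+B(0,1)$. Each $P_{n,z}$ is the intersection of $\beta^nX-z$ with a bounded box.
\item For given $Q$ and $P$, the set of $z\in\ZZ_\beta^d$ with $Q_z-z=Q$ and $P_{0,z}=P$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in\ZZ_\beta^d$, and write its digits as $uv$ with $|v|=n$, adding leading zeros if necessary. The two components of the decorated tile are the sets of values of the words $\star w$, where $w$ runs through the residual of $L_\beta(\RR_+^d)$, respectively of $L_\beta(X)$, by $u\star v$. There are finitely many residuals, and tiles outside $\RR_+^d$ do not meet $\beta^nX$. This proves (1). It also shows that, for $n=0$, each decorated tile occurs on a regular set of $z$.

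By (1) the side lengths of the tiles are at least $1/M$ for some integer $M$. Let $U_z$ be the union of the tiles that are at most $M$ steps away from $Q_z$ in each coordinate. Put $P_{n,z}=(\beta^nX\cap U_z)-z$. This set is determined by $(2M+1)^d$ decorated tiles, which gives (2). The condition in (3) is first-order definable from the order on $\ZZ_\beta$ and the regular sets just found.
\end{proof}

The following definition retains the geometric part of this lemma. It makes sense for every real $\beta>1$.

\begin{defi}
A set $X\subset\RR^d$ has {\em finite type for $\beta$} if there are a finite family $\mathcal P$ of sets and a constant $R$ with the following property. For all $x\in\RR^d$ and $n\geq0$, there are $P\in\mathcal P$ and $t\in B(0,R)$ such that
$$
x+\beta^{-n}y\in X\iff t+y\in P\qquad\hbox{for all } y\in B(0,1).
$$
\end{defi}

A $\beta$-recognizable subset of $\RR_+^d$ has finite type for $\beta$. Indeed, take $P=P_{n,z}$ and $t=\beta^nx-z$, where $\beta^nx\in Q_z$.

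\section{Proof of Theorem \ref{theo:main}}

\subsection{Known results used in the proof}

Let $\sigma$ be an endomorphism of a finitely generated free monoid, such that $\sigma(a)$ begins with the letter $a$ and $|\sigma^n(a)|\to\infty$. Suppose that every letter occurs in the fixed point $\sigma^\omega(a)=\lim\sigma^n(a)$, and that the incidence matrix of $\sigma$ has spectral radius $\beta$. Then $\sigma^\omega(a)$ and its letter-to-letter images are called {\em $\beta$-substitutive}. A morphism is {\em non-erasing} if it sends no letter to the empty word.

\begin{theo}
\label{theo:durand}
\cite[Theorem 1 and Section 3.5]{Dur11}
Let $\alpha$ and $\beta$ be multiplicatively independent Perron numbers. A sequence that is the image of an $\alpha$-substitutive sequence under a non-erasing morphism, and also the image of a $\beta$-substitutive sequence under a non-erasing morphism, is ultimately periodic.
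\end{theo}

The next two results are needed only for the statements about Pisot numbers.

\begin{prop}
\label{prop:pisot}
\cite{Fro92,CLR15}
Let $\beta$ be a Pisot number. The order, the graph of addition, the graph of $x\mapsto\beta x$ and the set $\{1\}$ are $\beta$-recognizable. Every set that is first-order definable from $\beta$-recognizable sets is $\beta$-recognizable. In particular, all $\QQ(\beta)$-semilinear sets are $\beta$-recognizable.
\end{prop}

\begin{theo}
\label{theo:omin}
\cite[Chapter 3]{vdD98}
Consider an expansion of $\langle\RR,<\rangle$ in which every subset of $\RR$ definable with parameters has finite boundary. Then every definable subset of $\RR^d$ is a finite union of locally closed sets.
\end{theo}

\subsection{Counting patches}

In this subsection $\alpha,\beta>1$ are arbitrary multiplicatively independent real numbers. The first lemma is the count announced in the introduction. It needs no topological assumption on $X$.

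\begin{lemma}
\label{lemma:count}
Let $X\subset\RR^d$ have finite type for $\alpha$ and for $\beta$, and let $x\in\RR^d$. There are a set $P$ and homotheties $\varphi_k$ and $g_k$, $k\geq1$, such that:
\begin{enumerate}
\item $x\in\varphi_k(B(0,1/2))$, and $\varphi_k$ converges to the constant map $x$;
\item $\varphi_k^{-1}(X)$ and $P$ coincide on $B(0,3/4)$;
\item $g_k$ converges to the identity, and its ratio is not $1$;
\item $z\in P\iff g_k(z)\in P$ for all $z\in B(0,1/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\geq0$, choose $m\geq0$ such that $\rho_n=\alpha^n/\beta^m$ lies in $[1,\beta)$. By multiplicative independence, the numbers $\rho_n$ are pairwise distinct. Let $(P_n,t_n)$ be given by the definition of finite type for $(\alpha,x,n)$, and let $(P_n',t_n')$ be given by it for $(\beta,x,m)$. Since $\alpha^{-n}y=\beta^{-m}y/\rho_n$, we have
\begin{equation}
\label{eq:twopatches}
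t_n+y\in P_n\iff x+\alpha^{-n}y\in X\iff t_n'+y/\rho_n\in P_n'\qquad(y\in B(0,1)).
\end{equation}

There are finitely many pairs $(P_n,P_n')$. So there is a sequence $n_1<n_2<\cdots$ along which this pair is a constant $(P,P')$ and $t_n$, $t_n'$, $\rho_n$ converge. After translating $P$, we may assume that $t_{n_k}\to0$ and $|t_{n_k}|<1/4$. Put
$$
\varphi_k(z)=x+\alpha^{-n_k}(z-t_{n_k}),\qquad h_k(z)=t_{n_k}'+(z-t_{n_k})/\rho_{n_k}.
$$
Then (1) and (2) hold. By \eqref{eq:twopatches}, $z\in P\iff h_k(z)\in P'$ for $z\in B(0,3/4)$.

The maps $h_k$ converge to a homothety. Hence $g_k=h_{k+1}^{-1}\circ h_k$ converges to the identity, and its ratio is $\rho_{n_{k+1}}/\rho_{n_k}\neq1$. After discarding finitely many indices, $g_k$ maps $B(0,1/2)$ into $B(0,3/4)$. For $z\in B(0,1/2)$, both conditions in (4) are then equivalent to $h_k(z)\in P'$.
\end{proof}

For closed sets, such small symmetries generate flows. By a {\em field} we mean here a vector field $\xi(z)=cz+b$ with $c\in\RR$ and $b\in\RR^d$. Its flow $e^{s\xi}$ consists of homotheties.

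Let $U$ be open and let $F\cap U$ be closed in $U$. Denote by $\hh(F,U)$ the set of fields $\xi$ such that, for each $z\in F\cap U$, we have $e^{s\xi}z\in F$ for all small $|s|$. By connectedness, an integral arc of such a field that lies in $U$ is contained in $F$ or disjoint from $F$.

Say that a sequence $(g_k)$ of homotheties {\em preserves $F$ in $U$} if, for each compact $C\subset U$ and all large $k$, we have $z\in F\iff g_k(z)\in F$ for all $z\in C$.

\begin{lemma}
\label{lemma:flow}
The set $\hh(F,U)$ is a vector space. If some sequence of homotheties with ratios different from $1$ converges to the identity and preserves $F$ in $U$, then $\hh(F,U)$ contains a field of the form $z-p$.
\end{lemma}

\begin{proof}
We begin with a claim. Suppose that $g_k={\rm id}+\delta_k\xi_k$ preserves $F$ in $U$, where $\delta_k>0$, $\delta_k\to0$ and $\xi_k\to\xi$. Then $\xi\in\hh(F,U)$.

To see this, let $z\in F\cap U$ and let $C\subset U$ be a closed ball centred at $z$. We have $g_k^{\lfloor s/\delta_k\rfloor}z\to e^{s\xi}z$, uniformly for bounded $s$. Choose $s_0>0$ such that $e^{s\xi}z$ is interior to $C$ for $|s|\leq s_0$. For large $k$, the iterates $g_k^jz$ with $|j|\leq s_0/\delta_k$ all lie in $C$. They therefore lie in $F$, by induction on $|j|$. As $F\cap C$ is closed, $e^{s\xi}z\in F$ for $|s|<s_0$. This proves the claim.

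The set $\hh(F,U)$ is clearly stable under scalar multiplication. If it contains $\xi$ and $\eta$, the claim applied to $g_k=e^{\xi/k}e^{\eta/k}$ shows that it contains $\xi+\eta$.

Now let $g_k(z)=z+c_kz+b_k$ preserve $F$ in $U$, with $c_k\neq0$ and $(c_k,b_k)\to0$. Suppose that all fields of $\hh(F,U)$ are constant, so that they form a subspace $V$ of $\RR^d$. Write $b_k=v_k+w_k$ with $v_k\in V$ and $w_k\in V^\perp$. The maps $g_k-v_k$ still preserve $F$ in $U$. Put $\delta_k=|c_k|+|w_k|>0$. A subsequence of the fields $(c_kz+w_k)/\delta_k$ converges to a non-zero field $cz+w$ with $w\in V^\perp$. By the claim this field belongs to $V$, which is impossible. So $\hh(F,U)$ contains a field with $c\neq0$, and we divide it by $c$.
\end{proof}

\begin{theo}
\label{theo:local}
Let $\alpha,\beta>1$ be multiplicatively independent real numbers. Let $X\subset\RR^d$ be both $F_\sigma$ and $G_\delta$. If $X$ has finite type for $\alpha$ and for $\beta$, then $X$ is locally semilinear.
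\end{theo}

\begin{proof}
Suppose first that $X$ is closed. Fix $x$ and apply Lemma~\ref{lemma:count}. By property (2) of that lemma, $P$ is relatively closed in $B(0,1/2)$. By Lemma~\ref{lemma:flow}, the space $\hh(P,B(0,1/2))$ contains a field $z-p$. Transporting it by $\varphi_k$, we find that the field $z-\varphi_k(p)$ belongs to $\hh(X,B(x,r))$ for some $r>0$ depending on $k$.

The spaces $\hh(X,B(x,r))$ increase as $r$ decreases, and their dimension is at most $d+1$. So they are all equal for $r\leq r_0$, say. This space contains all the fields $z-\varphi_k(p)$, hence also their limit $z-x$. This means that $X$ is conical at $x$. Lemma~\ref{lemma:cone} concludes the closed case.

For an arbitrary set $Y$, define closed sets by
$$
F_0(Y)=\RR^d,\qquad F_{j+1}(Y)=\overline{F_j(Y)\cap Y}\ \cap\ \overline{F_j(Y)\setminus Y}.
$$
These operations commute with homotheties. If $Y$ and $Y'$ coincide on an open set, so do $F_j(Y)$ and $F_j(Y')$. Hence $F_j=F_j(X)$ has finite type for $\alpha$ and for $\beta$: replace each $P\in\mathcal P$ by $F_j(P)$. By the closed case, $F_j$ is locally semilinear.

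Suppose that $F_{j+1}$ contained a non-empty relatively open subset $W$ of $F_j$. Then $W\cap X$ and $W\setminus X$ would be disjoint dense $G_\delta$ subsets of $W$, contrary to Baire's theorem. Thus $F_{j+1}$ is nowhere dense in $F_j$, and so has smaller dimension when $F_j\neq\emptyset$. It follows that $F_{d+1}=\emptyset$.

Finally, partition a given cube into finitely many cells so that the trace of each $F_j$ is a union of cells. Each cell lies in some $F_j\setminus F_{j+1}$, and membership in $X$ is locally constant on that set. Since cells are connected, the trace of $X$ on the cube is a union of cells.
\end{proof}

\subsection{Reduction to the vertices}

Let $\beta$ be a Parry number. Call $N\subset\RR_+$ {\em $\beta$-automatic} if the map
$$
z\longmapsto (N\cap[z,z^+))-z\qquad(z\in\ZZ_\beta)
$$
takes finitely many values, each value is a finite set, and each is taken on a regular set.

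An affine subspace is {\em defined over} a field if it is given by equations with coefficients in that field. A subspace defined over two fields is defined over their intersection, by uniqueness of the reduced echelon form of its equations.

\begin{lemma}
\label{lemma:flats}
Let $X\subset\RR_+^d$ be $\beta$-recognizable and locally semilinear, and let $D$ be its set of vertices.
\begin{enumerate}
\item Every flat of $X$ is defined over $\QQ(\beta)$.
\item Every coordinate projection of $D$ is $\beta$-automatic.
\item If $D$ is finite and all flats are defined over a field $K$, then $X$ is $K$-semilinear.
\end{enumerate}
\end{lemma}

\begin{proof}
The patches of Lemma~\ref{lemma:patch} are semilinear. By (F3), they have finitely many flats altogether. Note also that if $E(x)\neq\RR^d$, then $x$ is a boundary point of $X$, so $x\in\RR_+^d$.

(1) Let $E=E(x)$, and choose $z_n\in\Lambda^d$ with $\beta^nx\in Q_{z_n}$. The space $\beta^nE-z_n$ is a flat of a patch. So there are arbitrarily large $n<m$ with $\beta^nE-z_n=\beta^mE-z_m$. Then $(\beta^m-\beta^n)x-(z_m-z_n)\in V(x)$. Hence the point
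$$
y=\frac{z_m-z_n}{\beta^m-\beta^n}\in\QQ(\beta)^d
$$
belongs to $E$, and $|y-x|\leq(\beta^m-\beta^n)^{-1}$. Thus $x$ is in the closure of $E\cap\QQ(\beta)^d$. By (F2), so is every point of $E$ close to $x$. Therefore $E$ is spanned by points of $\QQ(\beta)^d$.

(2) The set $(D\cap Q_z)-z$ consists of the vertices of $P_{0,z}$ that lie in $Q_z-z$. By Lemma~\ref{lemma:patch}(3), $D$ is a finite union of sets $Z+f$, where $Z\subset\ZZ_\beta^d$ is regular and $z+f\in Q_z$ for all $z\in Z$. The projections of the sets $Z$ are regular, and the assertion follows.

(3) We first show, by induction on dimension, that every flat $E\neq\RR^d$ contains a vertex. This is clear if $E$ is a point. Otherwise consider $S=\{y\in E: E(y)=E\}$. It is non-empty, it is open in $E$ by (F2), and it is contained in $\RR_+^d$. Since $E$ contains a line, $S\neq E$. Let $y$ be a boundary point of $S$ in $E$. By (F1) we have $E(y)\subset E$, and the inclusion is strict because $y\notin S$. By induction, $E(y)$ contains a vertex.

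The spaces $V(x)$ are directions of flats of patches, so there are finitely many of them. Since $D$ is finite, $X$ has finitely many flats. Choose a finite family of hyperplanes defined over $K$ such that every flat other than $\RR^d$ is an intersection of some of them. If $C$ is a cell of this family and $x\in C$, then $C\subset E(x)$. By (F2), membership in $X$ is locally constant on $C$, hence constant. So $X$ is a union of cells.
\end{proof}

\subsection{The vertices, and proof of Theorem \ref{theo:main}}

It remains to treat the large scales, and Lemma~\ref{lemma:flats} reduces this to dimension one.

\begin{lemma}
\label{lemma:line}
Let $\alpha$ and $\beta$ be multiplicatively independent Parry numbers. If an infinite set $N\subset\RR_+$ is both $\alpha$-automatic and $\beta$-automatic, then $\alpha$ and $\beta$ are integers.
\end{lemma}

\begin{proof}
The hypotheses are symmetric, so each step below applies to both bases.

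\smallskip
{\em A substitution.} We use the classical construction (see \cite{Fab95}). Give $z\in\ZZ_\beta$ the label $\big(z^+-z,\ (N\cap[z,z^+))-z\big)$. There are finitely many labels, and each is taken on a regular set. Say that $z$ and $z'$ have the same {\em type} if, for every word $v$, appending $v$ to their digits yields either two elements of $\ZZ_\beta$ with the same label, or two words that are both inadmissible. By the Myhill--Nerode theorem there are finitely many types.

If $z$ has type $q$, put $\ell(q)=z^+-z$. Let $\sigma(q)$ list, in increasing order, the types of the elements of $\ZZ_\beta\cap\beta[z,z^+)$. These elements are obtained by appending one digit to $z$, so $\sigma(q)$ depends only on $q$. The word $\sigma^n(q)$ determines the trace of $N$ on $\beta^n[z,z^+)$ up to translation.

The sequence of types of the elements of $\ZZ_\beta$ is the fixed point of $\sigma$ that begins with the type of $0$, and it contains every type. The sum of $\ell$ over the letters of $\sigma(q)$ is $\beta\ell(q)$. Thus $\ell$ is a positive eigenvector of the incidence matrix, whose spectral radius is therefore $\beta$.

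\smallskip
{\em A geometric progression.} Some label with non-empty second component is taken on an infinite regular set. Apply the pumping lemma to its words without leading zeros. We obtain $c>0$, $c'\in\RR$ and $\gamma=\beta^j$, with $j\geq1$, such that
\begin{equation}
\label{eq:pump}
c\gamma^m+c'\in N\qquad\hbox{for all } m\geq1.
\end{equation}

\smallskip
{\em Bounded gaps.} This is the density argument of Cobham and Hansel \cite{Cob69,Han82}. Suppose that $\RR_+\setminus N$ contains arbitrarily long intervals. Then, for every $n$, it contains an interval $\alpha^n[z,z^+)$ with $z\in\ZZ_\alpha\setminus\{0\}$. There are finitely many types in base $\alpha$, so a single $z\neq0$ serves for infinitely many $n$.

Whether $\alpha^n[z,z^+)$ meets $N$ depends only on the set of letters in the $n$-th image of the type of $z$. That set is an ultimately periodic function of $n$. Hence there are $n_0$ and $k\geq1$ such that
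$$
N\cap\alpha^{n_0+kn}[z,z^+)=\emptyset\qquad\hbox{for all } n\geq0.
$$
But $\log\gamma/\log\alpha^k$ is irrational. So $c\gamma^m\alpha^{-n_0-kn}$ converges to the midpoint of $[z,z^+)$ along a sequence of pairs $(m,n)$ tending to infinity. This contradicts \eqref{eq:pump}.

\smallskip
{\em Periodicity.} Write $N=\{y_0<y_1<\cdots\}$. Choose $n$ so large that every interval $\beta^n[z,z^+)$ meets $N$. Let $\mathbf x$ be the sequence of overlapping factors of length two of the fixed point of $\sigma$. It is the fixed point of the substitution that sends $qq'$ to the list of the first $|\sigma(q)|$ factors of length two of $\sigma(qq')$. The function $qq'\mapsto\ell(q)$ is again a positive eigenvector for the eigenvalue $\beta$. So $\mathbf x$ is $\beta$-substitutive.

If $z$ and $z^+$ have types $q$ and $q'$, then $qq'$ determines the non-empty list of the differences $y_{i+1}-y_i$ with $y_i\in\beta^n[z,z^+)$. Hence $(y_{i+1}-y_i)_i$ is a sequence over a finite alphabet, and it is the image of $\mathbf x$ under a non-erasing morphism. The same holds in base $\alpha$. By Theorem~\ref{theo:durand}, this sequence is ultimately periodic. So $N$ meets only finitely many classes modulo some real number $p>0$.

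\smallskip
{\em Conclusion.} By \eqref{eq:pump}, the pair $(c\gamma^m,c\gamma^{m+1})$ takes the same value modulo $p$ at two indices $m<m'$. The non-zero number $a=c(\gamma^{m'}-\gamma^m)$ then satisfies $a\in p\ZZ$ and $\gamma a\in p\ZZ$. Hence $\gamma$ is rational. By \eqref{eq:field}, the algebraic integer $\beta$ is rational, so it is an integer. The same is true of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $X$ be weakly recognizable in both bases. Treating each orthant separately, we may assume that $X\subset\RR_+^d$. By Lemma~\ref{lemma:patch} and Theorem~\ref{theo:local}, $X$ is locally semilinear.

Its flats and vertices do not depend on the base. By Lemma~\ref{lemma:flats}(1), the flats are defined over $\QQ(\alpha)$ and over $\QQ(\beta)$, hence over $K$. By Lemma~\ref{lemma:flats}(2), each coordinate projection of the set of vertices is automatic in both bases. As $\alpha$ and $\beta$ are not both integers, Lemma~\ref{lemma:line} shows that these projections are finite. Lemma~\ref{lemma:flats}(3) now shows that $X$ is $K$-semilinear.

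The converse follows from Proposition~\ref{prop:pisot}, since semilinear sets are both $F_\sigma$ and $G_\delta$.
\end{proof}

\subsection{For arbitrary B\"uchi automata instead of weak ones}

The topological hypothesis cannot always be dropped. The Pisot numbers $\alpha=2+\sqrt2$ and $\beta=4+3\sqrt2$ both have norm $\pm2$ and are distinct, so they are multiplicatively independent. They generate the same ideal of $\ZZ[\sqrt2]$. The next lemma shows that the dense countable subset $\ZZ[\sqrt2,1/2]\cap[0,1)$ of $[0,1)$ is recognizable in both bases. Its proof is the finiteness argument of \cite{Sch80}.

\begin{lemma}
\label{lemma:example}
Let $\beta$ be a Pisot number and $\mathcal O$ the ring of integers of $\QQ(\beta)$. Then $\mathcal O[1/\beta]\cap[0,1)$ is $\beta$-recognizable.
\end{lemma}

\begin{proof}
For $x\in[0,1)$ we have $T_\beta^nx-\beta^nx\in\ZZ[\beta]$. So $x\in\mathcal O[1/\beta]$ if and only if $T_\beta^nx\in\mathcal O$ for some $n$, and then for all larger $n$. For such an $x$ and any non-identical embedding $\iota$ of $\QQ(\beta)$, we have
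$$
|\iota(T_\beta^{n+1}x)|\leq|\iota(\beta)|\,|\iota(T_\beta^nx)|+\beta .
$$
Hence the orbit of $x$ eventually stays in the set $\Phi$ of elements of $\mathcal O\cap[0,1)$ whose conjugates are bounded by a constant depending only on $\beta$. The set $\Phi$ is finite. Applying this to its own elements shows that they have ultimately periodic expansions. Thus $x\in\mathcal O[1/\beta]$ if and only if its expansion ends with one of finitely many ultimately periodic words. This is an $\omega$-regular condition.
\end{proof}

We now show that there is no other obstruction. The idea is to pass from a set to its group of periods.

\begin{lemma}
\label{lemma:group}
Let $\beta$ be a Parry number and $\Gamma\neq\RR$ a dense subgroup of $\RR$. Suppose that $\Gamma\cap[0,\delta)$ is $\beta$-recognizable for some $0<\delta\leq1$. Then there are integers $k,M\geq1$ such that $\beta^k\Gamma=\Gamma$ and $M\Gamma\subset\ZZ[\beta,1/\beta]$.
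\end{lemma}

\begin{proof}
A dense subgroup is generated by its trace on any interval $[0,\varepsilon)$. By Lemma~\ref{lemma:patch}(1), the sets $\beta^n\Gamma\cap[0,1)$ with $\beta^n\delta\geq1$ take finitely many values. So $\beta^n\Gamma=\beta^m\Gamma$ for some $n<m$, which gives $k$.

The words that follow $\star$ in the expansions of elements of $\Gamma\cap[0,\delta)$ form a finite union of non-empty sets $UV^\omega$. Suppose that one of the sets $V$ contains two words $v,v'$ that do not commute. Put $w=vv'$, $w'=v'v$ and $\rho=\beta^{-|w|}$, and take $u\in U$. All words of $u\{w,w'\}^\omega$ represent elements of $\Gamma$, and distinct words represent distinct numbers. Subtracting the value of $uw^\omega$, we find $c\neq0$ such that
$$
c\sum_{i\geq0}\varepsilon_i\rho^i\in\Gamma\qquad\hbox{for all }(\varepsilon_i)\in\{0,1\}^{\mathbb N}.
$$
Sums of $\lceil1/\rho\rceil$ such numbers cover $c[0,1]$, by expansion in base $1/\rho$. Hence $\Gamma=\RR$, a contradiction.

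So the words of each $V$ commute, and each $V^\omega$ is a single periodic word. The values of these finitely many words lie in $\QQ(\beta)$. Choose $M$ such that their products with $M$ lie in $\ZZ[\beta]$. Then $M(\Gamma\cap[0,\delta))\subset\ZZ[\beta,1/\beta]$, and the same holds for $M\Gamma$.
\end{proof}

\begin{lemma}
\label{lemma:mixed}
Let $\alpha$ and $\beta$ be multiplicatively independent Pisot numbers, and let $X\subset\RR$ be recognizable in both bases. Suppose that $X$ and its complement are both dense in some open interval $I\neq\emptyset$. Then $\QQ(\alpha)=\QQ(\beta)$, and $\alpha$ and $\beta$ have the same prime ideal divisors.
\end{lemma}

\begin{proof}
We may assume that $X$ and $I$ are contained in $\RR_+$. Apply Lemma~\ref{lemma:count} at a point of $I$, and conjugate the maps it provides by one $\varphi_j$ with $j$ large. We obtain an open interval $J\subset I$ and homotheties $g_k\to{\rm id}$, with ratios $\lambda_k\neq1$, that preserve $X$ in $J$.

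For large $n$, the interval $\beta^nJ$ contains two distinct tiles with the same decoration. So there are an open interval $J'$ and $v\neq0$ such that $J'$ and $J'+v$ lie in $J$, and $y\in X\iff y+v\in X$ for $y\in J'$. Fix $[a,b]\subset J'$ with rational endpoints $a<b$. For large $k$ and $y\in[a,b]$, the points
$$
y,\quad y+v,\quad g_k(y+v),\quad g_k(y+v)-v,\quad g_k^{-1}\big(g_k(y+v)-v\big)
$$
are all in $X$ or all outside $X$. The last one is $y+t_k$, where $t_k=(1-1/\lambda_k)v$ is non-zero and tends to $0$.

Choose a rational $\delta$ with $0<\delta\leq\min(1,(b-a)/2)$. Let $G$ be the set of $t\in(-\delta,\delta)$ such that $y\in X\iff y+t\in X$ whenever $y$ and $y+t$ are in $[a,b]$. By Proposition~\ref{prop:pisot}, $G$ is recognizable in both bases. It is symmetric and contains $t_k$ for large $k$. It is not all of $(-\delta,\delta)$, since $X$ and its complement are dense in $[a,b]$.

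If $s,t\in G$ and $|s+t|<\delta$, then $s+t\in G$. Indeed, if $y$ and $y+s+t$ are in $[a,b]$, then so is $y+s$ or $y+t$, because $2\delta\leq b-a$. Now a finite sum of elements of $G$ whose total lies in $(-\delta,\delta)$ can be reordered so that all partial sums lie in $(-\delta,\delta)$. Hence the group $\Gamma$ generated by $G$ satisfies $\Gamma\cap(-\delta,\delta)=G$. It is dense and different from $\RR$.

By Lemma~\ref{lemma:group}, applied in each base, $M\Gamma\subset\ZZ[\alpha,1/\alpha]$ and $\beta^k\Gamma=\Gamma$ for some $M,k\geq1$. So $\beta^k\in\QQ(\alpha)$, and \eqref{eq:field} gives $\QQ(\beta)\subset\QQ(\alpha)$. Let $\mathfrak p$ be a prime ideal of $\QQ(\alpha)$ that does not divide $\alpha$. The $\mathfrak p$-adic valuation is bounded below on $\Gamma$. Since $\Gamma\neq\{0\}$ is stable under division by $\beta^k$, the ideal $\mathfrak p$ does not divide $\beta$. Exchanging $\alpha$ and $\beta$ completes the proof.
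\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:buchi}]
If (2) fails, then $\mathcal O[1/\alpha]=\mathcal O[1/\beta]$, where $\mathcal O$ is the ring of integers of the common field. Lemma~\ref{lemma:example} then gives an infinite countable set that is recognizable in both bases. Such a set is not semilinear.

Assume (2), and let $\mathcal S$ be the class of sets recognizable in both bases. By Proposition~\ref{prop:pisot}, it contains the $K$-semilinear sets and is closed under first-order definitions.

Let $X\subset\RR$ belong to $\mathcal S$. Its boundary is closed and belongs to $\mathcal S$, so it is $K$-semilinear by Theorem~\ref{theo:main}. It contains no interval, by Lemma~\ref{lemma:mixed}. So the boundary of $X$ is a finite subset of $K$. In particular, if $X$ is non-empty, it meets $K$. Choosing coordinates one at a time, we see that every non-empty subset of $\RR^e$ in $\mathcal S$ meets $K^e$.

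Let $Y\subset\RR^e\times\RR$ belong to $\mathcal S$, and let $Z$ be the set of $y\in\RR^e$ whose fibre $Y_y$ has infinite boundary. A subset of $\RR$ is infinite if and only if it is unbounded or has an accumulation point. So $Z\in\mathcal S$. If $Z$ were non-empty, it would contain some $y\in K^e$. Then $Y_y$ would belong to $\mathcal S$, and would have finite boundary. Hence $Z$ is empty.

Theorem~\ref{theo:omin} therefore applies to the expansion of $\langle\RR,<\rangle$ by all sets of $\mathcal S$. Every set of $\mathcal S$ is a finite union of locally closed sets, so it is both $F_\sigma$ and $G_\delta$. By Theorem~\ref{theo:main}, it is $K$-semilinear.
\end{proof}

\subsection{For attractors instead of recognizable sets}

Consider a finite directed graph in which each edge $e$ carries a vector $a_e\in\QQ(\beta)^d$. Suppose that compact sets $X_v$, indexed by the nodes, satisfy
$$
X_v=\bigcup_{e:v\to w}\beta^{-1}(X_w+a_e).
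$$
We call each $X_v$ a {\em $\beta$-attractor}. No separation condition is imposed. The following corollary extends the theorem of \cite{CLR15} on graph directed systems from integers to Pisot numbers.

\begin{coro}
Let $\alpha$ and $\beta$ be multiplicatively independent Pisot numbers. A subset of $\RR^d$ that is both an $\alpha$-attractor and a $\beta$-attractor is a finite union of convex polytopes.
\end{coro}

\begin{proof}
By Theorem~\ref{theo:local} and compactness, it suffices to show that a $\beta$-attractor $X_v$ has finite type for $\beta$. The set $\beta^nX_v$ is the union, over the paths $e_1\cdots e_n$ from $v$ to a node $w$, of the pieces $X_w+c$ with $c=\sum_j\beta^{n-j}a_{e_j}$. The coordinates of these vectors $c$ have a common denominator. Their conjugates under the non-identical embeddings are bounded independently of $n$.

If two pieces $X_w+c$ and $X_{w'}+c'$ meet $B(\beta^nx,1)$, then $c-c'$ is bounded as well. It therefore belongs to a fixed finite set. If no piece meets this ball, take $P=\emptyset$. Otherwise fix one that does, with vector $c_0$. Let $P$ be the union of all pieces that meet the ball, translated by $-c_0$, and let $t=\beta^nx-c_0$. Then $t$ is bounded and $P$ takes finitely many values.
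\end{proof}

\end{document}
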